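\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\PI}{\mathrm{P}_\mathrm{I}}
\newcommand{\PII}{\mathrm{P}_\mathrm{II}}
\newcommand{\Pe}{\mathrm{P}_\mathrm{e}}
\newcommand{\Pmm}{\mathrm{P}_\mathrm{minmax}}

\begin{document}
\title{Fingerprinting Beyond the Welch Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fingerprinting system marks $M$ copies of an $N$-dimensional signal so that a leak can be traced, even when $K$ users average their copies and add Gaussian noise.
With equiangular tight frames, the worst-case error of the correlation detector departs from the optimum when $K$ is of order $\sqrt N$.
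This paper shows that an explicit two-distance design is asymptotically optimal, with the same detector, whenever $K\to\infty$, $K=o(N^{2/3})$ and $M=o(N^{4/3})$.
A converse shows that for $M\ge3N$ this detector cannot handle more than $O(N^{2/3})$ colluders, and that at this collusion size it cannot serve more than $O(N^{4/3})$ users.
The main step strengthens a recent estimate of K\"ummerle and Mixon, and yields explicit restricted isometries of order $\Omega(N^{2/3})$ with $\Omega(N^{4/3})$ columns.
A second explicit design, with a two-stage detector, handles $N^{1-o(1)}$ colluders with a nearly optimal error exponent when the noise is sufficiently weak.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} owner who licenses a media file to many users has little control over what they do with it.
One remedy is to hide a different signature, or \emph{fingerprint}, in each copy, so that a leaked copy identifies its source.
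The main threat to this remedy is \emph{collusion}: several users can blend their copies until no single fingerprint stands out.

Two models of collusion have been studied at length.
Under the \emph{marking} assumption, the colluders may alter only the positions where their copies disagree; the codes of Boneh and Shaw~\cite{BS} and of Tardos~\cite{Tardos} belong to this model.
Under the \emph{distortion} assumption, which we adopt, the fingerprints and the attack are perturbations of limited power.
Cox et al.~\cite{Cox} proposed random fingerprints for this model, and Ergun et al.~\cite{Ergun} showed that averaging and noise defeat every design once the collusion is large enough.
Orthogonal~\cite{Wang} and simplex~\cite{KMK} fingerprints have very small error probabilities, but they serve at most $N+1$ users in dimension $N$.

To serve $M>N+1$ users, Mixon, Quinn, Kiyavash and Fickus~\cite{MQKF} turned to equiangular tight frames (ETFs).
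Let $D_f$ and $\sigma^2$ be the fingerprint and noise powers per dimension, and put $d=\sqrt{ND_f}/(\sigma K)$.
Their main theorem~\cite[Thm.~9]{MQKF} bounds the minimax error of the correlation detector against $K$ colluders by
\begin{equation}\label{eq:old}
\Pmm\le Q\Big(\frac d2\big(1-(2K-1)\mu\big)\Big),\qquad \mu=\sqrt{\frac{M-N}{N(M-1)}},
\end{equation}
where $Q$ is the standard Gaussian tail function.
The ideal value is about $Q(d/2)$.
By the Welch bound no design has coherence below $\mu$, so for $M\gg N$ estimates of this kind lose their force at $K\approx\sqrt N/2$.

The same square-root barrier is familiar in the search for explicit matrices with the restricted isometry property (RIP).
Bourgain et al.~\cite{BDFKK} passed it by a small power, later enlarged in~\cite{FKS}.
Recently, K\"ummerle and Mixon~\cite{KM} reached order $N^{2/3-o(1)}$ using an incidence theorem of Zahl~\cite{Zahl}.
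Their matrices have about $p^3$ rows and $Lp^3$ columns, and they prove
\begin{equation}\label{eq:KM}
\delta_K=O\Big(\frac{L\sqrt K\log 2K}{p}+\frac K{p^2}\Big).
\end{equation}
At order $N^{2/3-o(1)}$, this permits $N^{1+o(1)}$ columns.

The present paper shows that the same matrices satisfy $\delta_K=O((\sqrt K+L)/p)$ for $K\le p^2/25$.
The product in~\eqref{eq:KM} becomes a sum, and the logarithm disappears.
Using these matrices as fingerprints, we replace~\eqref{eq:old} by
\begin{equation}\label{eq:new}
\Pmm\le Q\bigg(\frac d2\Big(1-\frac{C\sqrt K}{N^{1/3}}-\frac{CM}{N^{4/3}}\Big)\bigg)
\end{equation}
in Theorem~\ref{thm:main}.
We prove that the exponents $2/3$ and $4/3$ are optimal for the correlation detector, and that a loss of order $K/\sqrt N$ is unavoidable for ETFs with $M\gg N$.
By changing the detector, we also obtain an explicit design for $N^{1-o(1)}$ colluders (Theorem~\ref{thm:large}).

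Section~\ref{sec:setup} fixes the model and a figure of merit.
Section~\ref{sec:design} describes the two designs and proves the geometric estimates.
Section~\ref{sec:error} converts these into error probabilities, and Section~\ref{sec:compare} compares the results with earlier ones.
Throughout, $c$ and $C$ denote positive absolute constants, and \emph{explicit} means computable deterministically in time polynomial in $M$ and the number of digits required.

\section{Problem Setup}\label{sec:setup}

This section recalls the model of~\cite{MQKF} and introduces the quantity that governs its error probabilities.

\subsection{Mathematical model}

A design is an $N\times M$ real matrix $F$ with unit columns $f_1,\dots,f_M$.
User $m$ receives $s+\gamma f_m$, where $s$ is the host signal and $\gamma^2=ND_f$.
An attack is a weight vector in
\[
\mathcal A_K:=\Big\{\alpha\in\mathbb R^M:\ \alpha\ge0,\ \sum_m\alpha_m=1,\ |\supp\alpha|\le K\Big\},
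\]
and the colluders are the users in $\supp\alpha$.
They average their copies with these weights and add white Gaussian noise of power $\sigma^2$ per dimension.
After subtracting $s$ and dividing by $\gamma$, the owner sees
\[
z=F\alpha+\eta\xi,\qquad \eta:=\sigma/\gamma,\qquad \xi\sim\mathcal N(0,I_N).
\]
In this notation $d=1/(K\eta)$. The watermark-to-noise ratio (WNR) is $10\log_{10}(D_f/\sigma^2)$.

\subsection{Detection}

A \emph{focused detector} consists of one test for each user, which examines $z$ and decides whether to accuse that user.
The \emph{correlation detector} with threshold $\tau$ accuses $m$ when $\ip z{f_m}\ge\tau$.

\subsection{Error analysis}

The owner wants to protect each innocent user and to catch at least one colluder.
The worst-case error probabilities are therefore
\[
\PI:=\sup_{\alpha\in\mathcal A_K}\ \max_{m\notin\supp\alpha}\mathrm{Prob}[m\text{ is accused}],\qquad
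\PII:=\sup_{\alpha\in\mathcal A_K}\ \min_{m\in\supp\alpha}\mathrm{Prob}[m\text{ is not accused}].
\]
Put $\Pe:=\max\{\PI,\PII\}$, and let $\Pmm(F)$ be the minimum of $\Pe$ over the thresholds of the correlation detector.
The worst case is taken over all weights and all collusions of size at most $K$, and our lower bounds refer to this worst case.
Our upper bounds hold in particular for the uniform weights of~\cite[Thm.~9]{MQKF}.

\subsection{Geometric figure of merit}

Let $b(F):=\max_{i\ne j}\ip{f_i}{f_j}$. Unlike the coherence, this involves no absolute value.
We define the \emph{margin} of $F$ by
\[
\rho_K(F):=K\Big(\min_{\alpha\in\mathcal A_K}\|F\alpha\|^2-b(F)\Big).
\]
Orthogonal fingerprints have margin $1$.
Theorem~\ref{thm:exact} will show that $\Pmm(F)=Q(\rho_K(F)d/2)$ for every design.

\section{Fingerprint Design}\label{sec:design}

In this section we find designs with margin close to $1$ and determine the limits of such designs.
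We then describe a design intended for larger collusions.

\subsection{Compressed sensing viewpoint}

The restricted isometry constant of $F$ is $\delta_K:=\max_{|S|\le K}\|F_S^{\mathsf T}F_S-I\|$, where $F_S$ consists of the columns indexed by $S$.
Every $\alpha\in\mathcal A_K$ has $\|\alpha\|^2\ge1/K$, and so
\begin{equation}\label{eq:ripmargin}
\rho_K(F)\ge1-\delta_K-Kb(F).
\end{equation}
We thus want an RIP matrix whose positive inner products are much smaller than $1/K$.
Its negative inner products may be far larger.

\subsection{Construction of two-distance fingerprints}

The matrices and the lemma in this subsection are due to K\"ummerle and Mixon~\cite{KM}.
Let $p\equiv3\pmod4$ be prime and let $q(u)=u_1^2+u_2^2+u_3^2-u_4^2$ on $\Fp^4$.
This form is elliptic, so it vanishes identically on no two-dimensional subspace.
Call distinct $u,v\in\Fp^4$ adjacent, written $u\sim v$, if $q(u-v)=0$.
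The result is the classical affine polar graph.
With $N_p=(p-1)(p^2+1)$, its adjacency matrix $A$ has the eigenvalue $N_p$ on the all-ones vector, the eigenvalue $-(p^2-p+1)$ with multiplicity $N_p$, and the eigenvalue $p-1$ otherwise.
Writing $J$ for the all-ones matrix, it follows that
\begin{equation}\label{eq:gram}
I+\frac{J-I}{p^2+1}-\frac{p^2}{N_p}A
\end{equation}
is positive semidefinite of rank $N_p$.
It is therefore the Gram matrix of unit vectors $f_u\in\mathbb R^{N_p}$, which a Cholesky factorization provides.

Identify $\Fp^3$ with $\mathbb F_{p^3}$, and let $\mathrm{Nm}$ be the field norm, a cubic form with no nontrivial zero in $\Fp^3$.
For $1\le L\le p$, put
\[
U_L:=\{(x,\mathrm{Nm}(x)+t):\ x\in\Fp^3,\ t=0,\dots,L-1\}.
\]
Let $F_{p,L}$ be the $N_p\times Lp^3$ matrix with columns $f_u$, $u\in U_L$.

\begin{lem}[see \cite{KM}]\label{lem:avoid}
Every clique lies on an affine line with isotropic direction, and has at most $3L$ vertices in $U_L$.
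Three pairwise nonadjacent vertices have at most $6L$ common neighbors in $U_L$.
\end{lem}

\begin{proof}
The form $q$ vanishes on the span of the differences within a clique, so this span has dimension at most one.
On an affine line, $h_t(x,r):=\mathrm{Nm}(x)+t-r$ restricts to a polynomial of degree $1$ or $3$.
This proves the first claim.

Three distinct points on a line with nonisotropic direction have no common neighbor, because a quadratic has at most two roots.
The common neighbors of three noncollinear points lie in an affine plane, where they satisfy an equation of degree exactly two.
On that plane $h_t$ is a cubic with no linear factor over $\Fp$, hence irreducible over $\Fp$ and coprime to the quadratic.
B\'ezout's theorem gives at most six common zeros for each $t$.
\end{proof}

\subsection{Lines and surfaces}

To count edges, we represent vertices by lines, using a form of the line--sphere correspondence exploited by Zahl~\cite{Zahl}.
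Work over the algebraic closure of $\Fp$, fix a square root $\mathrm i$ of $-1$, and set
\[
X_u:=\begin{bmatrix}u_4+u_3&u_1+\mathrm iu_2\\u_1-\mathrm iu_2&u_4-u_3\end{bmatrix},\qquad
\ell_u:=\{[y:X_uy]:\ y\in\overline{\mathbb F}_p^{\,2}\setminus\{0\}\}\subset\mathbb P^3.
\]
These lines are distinct. Since $\det X_u=-q(u)$, two of them meet exactly when the vertices are adjacent.

Moreover, \emph{the lines $\ell_u$ through a given point are coplanar}.
Indeed, their vertices form a clique, so they have the form $u_0+te$ with $X_e$ of rank one.
All such lines lie in the plane $\{[y:y']:y'-X_{u_0}y\in\operatorname{im}X_e\}$.

For a nonzero homogeneous polynomial $P$, let $\mult_\ell P$ be the largest $n$ such that $P$ lies in the $n$th power of the ideal of the line $\ell$.
This is additive over products.
Coplanarity gives the following inequality, which counts neighbors even when many of them meet a line at the same point.

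\begin{lem}\label{lem:bezout}
Let $P\neq0$ be homogeneous of degree $D<p$, and put $n_u=\mult_{\ell_u}P$. Then for every vertex $v$,
\[
\sum_{u\sim v}(n_u-n_v)_+\le D.
\]
In particular, if $P$ does not vanish on $\ell_v$, then it vanishes on the lines of at most $D$ neighbors of $v$.
\end{lem}

\begin{proof}
Choose coordinates with $\ell_v=\{x_0=x_1=0\}$.
Since $D<p$, some partial derivative $P'$ of order $n_v$ in $x_0,x_1$ does not vanish identically on $\ell_v$.
It has multiplicity at least $(n_u-n_v)_+$ along each $\ell_u$.

Fix a point of $\ell_v$.
The lines $\ell_u$ through it lie in a plane containing $\ell_v$.
The restriction of $P'$ to this plane is divisible by the product of their equations, raised to the powers $(n_u-n_v)_+$.
Hence $P'|_{\ell_v}$ vanishes at the point to order at least the sum of these powers.
The total order of vanishing of $P'|_{\ell_v}$ is at most $D$.
\end{proof}

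We use two standard facts.
First, given positive integers $w_u$, there is a homogeneous $P\ne0$ with
\begin{equation}\label{eq:interp}
\mult_{\ell_u}P\ge w_u\ \text{ for each }u,\qquad \deg P\le\Big(6\sum_uw_u^2\Big)^{1/2}.
\end{equation}
This is because in degree $D$ there are $\binom{D+3}3$ coefficients, while $\ell_u$ imposes at most $\binom{w_u+1}2(D+1)\le w_u^2(D+1)$ linear conditions.
Second, if $H$ and $H'$ define distinct irreducible surfaces of degrees $g,g'<p$, then
\begin{equation}\label{eq:pairs}
\sum_\ell\mult_\ell H\cdot\mult_\ell H'\le gg',\qquad
\sum_\ell\mult_\ell H\cdot(\mult_\ell H-1)\le g^2.
\end{equation}
Both follow from B\'ezout's theorem in a generic plane; for the second, pair $H$ with a nonzero first partial derivative.
We also need the theory of ruled surfaces.

\begin{thm}[{Koll\'ar \cite[Thm.~13, \S39, Prop.~55]{Kollar}}]\label{thm:kollar}
Let $H\subset\mathbb P^3$ be an irreducible surface of degree $g$ over an algebraically closed field of characteristic $p>g$.
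If $H$ is not ruled, then it contains at most $11g^2$ lines.
If $H$ is ruled and is not a plane, a cone or a smooth quadric, then it has at most two special lines, and each of its other lines meets at most $g-2$ nonspecial lines of $H$.
\end{thm}

We say that a vertex $u$ \emph{lies on} $H$ if $\ell_u\subset H$.

\begin{lem}\label{lem:ruled}
Let $H$ be irreducible and ruled, of degree $g<p$.
After deleting at most two vertices, called special for $H$, the vertices of $U_L$ on $H$ induce a graph of maximum degree at most $g+6L$.
\end{lem}

\begin{proof}
On a plane or a cone any two lines meet, so the vertices form a clique and there are at most $3L$ of them.
On a smooth quadric, the two rulings give a complete bipartite graph with independent sides.
If one side has at most two vertices, delete it. Otherwise both sides have at most $6L$ vertices by Lemma~\ref{lem:avoid}.
Theorem~\ref{thm:kollar} covers the remaining surfaces.
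\end{proof}

\subsection{Geometric figure of merit for two-distance fingerprints}

We first show that small subgraphs are sparse, using the random degree reduction of Guth and Katz~\cite{GK}.

\begin{lem}\label{lem:degen}
Every $S\subseteq U_L$ with $1\le n:=|S|\le p^2$ contains a vertex with at most $C_0\sqrt n+6L$ neighbors in $S$, where $C_0=16000$.
\end{lem}

\begin{proof}
Suppose not, and sample each vertex of $S$ independently with probability $10^{-3}$.
By Markov's inequality, the sample has size at most $n/500$ with probability at least $1/2$.
By Chernoff's inequality, the probability that some vertex has fewer than $8\sqrt n$ sampled neighbors is at most $ne^{-2\sqrt n}<1/2$.
Fix a sample of size at most $n/500$ in which every vertex of $S$ has at least $8\sqrt n$ neighbors.

By~\eqref{eq:interp}, some $P\neq0$ of degree $D\le\sqrt{0.012\,n}<p$ vanishes on the sampled lines.
Lemma~\ref{lem:bezout} forces $P$ to vanish on $\ell_v$ for every $v\in S$.
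Let $H_i$ be the distinct irreducible factors of $P$, with degrees $g_i$.
By Theorem~\ref{thm:kollar} and~\eqref{eq:pairs}, the number of vertices that lie on a nonruled factor, lie on two factors, or are special for some factor is at most
\[
11\sum_ig_i^2+\sum_{i<j}g_ig_j+2D\le13D^2<n.
\]
So some $v\in S$ lies on exactly one factor $H_i$, which is ruled and for which $v$ is not special.
It has at most $g_i+6L+2$ neighbors on $H_i$ by Lemma~\ref{lem:ruled}.
Applying Lemma~\ref{lem:bezout} to the product of the other factors shows that it has at most $D-g_i$ further neighbors in $S$.
The total is less than $C_0\sqrt n+6L$, a contradiction.
\end{proof}

Passing from edge counts to eigenvalues by a dyadic decomposition would cost a logarithm.
We instead encode an entire eigenvector in one polynomial, letting its entries prescribe the orders of vanishing.
This is a weighted use of the method of multiplicities~\cite{DKSS}.

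\begin{thm}\label{thm:spectral}
If $S\subseteq U_L$ and $|S|\le K\le p^2/25$, then the adjacency matrix $A_S$ of the induced graph satisfies $\|A_S\|\le C(\sqrt K+L)$.
\end{thm}

\begin{proof}
Let $x\ge0$ be a unit Perron eigenvector of $A_S$, and put $w_u=\lfloor\sqrt Kx_u\rfloor+1$ for $u\in S$. Then
\begin{equation}\label{eq:weights}
\sum_uw_u^2\le4K,\qquad\sum_uw_u\le2K,\qquad \|A_S\|\le\frac2K\sum_{\text{edges }uv}w_uw_v.
\end{equation}
By~\eqref{eq:interp}, there is $P\ne0$ of degree $D\le\sqrt{24K}<p$ with $n_u:=\mult_{\ell_u}P\ge w_u$ for all $u\in S$.
Factor $P=\prod_iH_i^{e_i}$ into powers of distinct irreducibles, and write $g_i=\deg H_i$ and $n_{ui}=\mult_{\ell_u}H_i$. Thus
\[
D=\sum_ie_ig_i,\qquad n_u=\sum_ie_in_{ui}.
\]

The difficulty is that $n_u$ may be much larger than $w_u$.
Say that $u$ is \emph{dominated} by $H_i$ if $H_i$ is ruled, $u$ lies on $H_i$, and $n_u<2e_i$.
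Let $S'$ be the set of vertices of $S$ dominated by no factor. We claim that
\begin{equation}\label{eq:undominated}
\sum_{u\in S'}n_u^2\le26D^2.
\end{equation}
For $u\in S'$, expand $n_u^2=\sum_{i,j}e_ie_jn_{ui}n_{uj}$.
A diagonal term with $H_i$ ruled and $n_{ui}=1$ has $e_i\le n_u/2$, so these terms total at most $n_u^2/2$.
Now sum the other terms over $u$.
By~\eqref{eq:pairs}, a pair $i\ne j$ contributes at most $e_ie_jg_ig_j$, and the diagonal terms with $n_{ui}\ge2$ contribute at most $2e_i^2g_i^2$.
By Theorem~\ref{thm:kollar}, the diagonal terms with $H_i$ nonruled and $n_{ui}=1$ contribute at most $11e_i^2g_i^2$.
The sum is at most $13D^2$, which proves~\eqref{eq:undominated}.

Call an edge \emph{balanced} if $n_u<2n_v$ and $n_v<2n_u$.
With its endpoints suitably named, every edge falls into at least one of four classes. We bound $\sum w_uw_v$ over each class.

\emph{1) Edges with $n_u\ge2n_v$.}
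Here $w_u\le n_u\le2(n_u-n_v)$.
For fixed $v$, Lemma~\ref{lem:bezout} bounds the sum of these $w_u$ by $2D$.
The class contributes at most $2D\sum_vw_v\le4DK$.

\emph{2) Balanced edges within $S'$.}
Repeatedly remove a vertex supplied by Lemma~\ref{lem:degen}, directing its remaining edges away from it.
This orients the graph with all out-degrees at most $C_0\sqrt K+6L$.
A balanced edge leaving $u$ has $w_uw_v\le2n_u^2$.
By~\eqref{eq:undominated}, the class contributes at most $52D^2(C_0\sqrt K+6L)$.

\emph{3) Edges where $u$ is dominated by some $H_i$ and $v$ does not lie on $H_i$.}
For fixed $v$ and $i$, Lemma~\ref{lem:bezout} applied to $H_i$ allows at most $g_i$ such vertices $u$, and each has $w_u<2e_i$.
The class contributes at most $2\sum_ie_ig_i\sum_vw_v\le4DK$.

\emph{4) Balanced edges where $u$ is dominated by some $H_i$ and $v$ lies on $H_i$.}
Both endpoints belong to
\[
S_i:=\{y\in S:\ y\text{ lies on }H_i\text{ and }n_y<4e_i\}.
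\]
Since $n_y\ge\sum_{i:\,y\in S_i}e_i$, each vertex belongs to at most three of these sets.
By Lemma~\ref{lem:ruled}, the graph on $S_i$ is the union of a graph of maximum degree at most $D+6L$ and at most two stars.
Its adjacency matrix therefore has norm at most $D+6L+2\sqrt K$.
The class contributes at most
\[
\tfrac12(D+6L+2\sqrt K)\sum_i\sum_{y\in S_i}w_y^2\le6K(D+6L+2\sqrt K).
\]

Each contribution is $O(K(\sqrt K+L))$, and~\eqref{eq:weights} completes the proof.
\end{proof}

\begin{thm}\label{thm:rip}
Let $N$ be sufficiently large and $N<M\le N^{4/3}/18$.
There is an explicit $N\times M$ design $F$ such that, for every $K\le N^{2/3}/100$,
\[
\max\{\delta_K,\ 1-\rho_K(F)\}\le C\Big(\frac{\sqrt K}{N^{1/3}}+\frac M{N^{4/3}}\Big).
\]
\end{thm}

\begin{proof}
By the prime number theorem for progressions, there is a prime $p\equiv3\pmod4$ with $N^{1/3}/2\le p\le N^{1/3}$.
Put $L=\lceil M/p^3\rceil\le9M/N\le p$.
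Take any $M$ columns of $F_{p,L}$ and pad them with zeros to length $N$.
Since $K\le p^2/25$, Theorem~\ref{thm:spectral} and~\eqref{eq:gram} give
\[
\delta_K\le\frac K{p^2}+\frac{p^2}{N_p}\,C(\sqrt K+L)=O\Big(\frac{\sqrt K+L}p\Big).
\]
Also $Kb(F)\le K/p^2\le\sqrt K/p$. Now apply~\eqref{eq:ripmargin}.
\end{proof}

In particular, for each fixed $\delta\in(0,1)$ and all large $N$, there is an explicit matrix with $N$ rows and at least $c\delta N^{4/3}$ columns such that $\delta_K\le\delta$ for all $K\le c\delta^2N^{2/3}$.

\subsection{Limits on the figure of merit}

We next show that both exponents are forced.
For the largest inner product $b(F)$ alone, the scale $N^{-2/3}$ was identified by Balla~\cite{Balla}, and the scale $\min\{M/N^2,N^{-1/2}\}$ comes from the cubic linear programming bound~\cite{DGS,Lev}.
A large $b(F)$ can be offset by a large $\min\|F\alpha\|^2$, so the margin needs an additional argument.

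\begin{thm}\label{thm:converse}
Every design with $M\ge3N$ satisfies
\begin{equation}\label{eq:converse}
\rho_K(F)\le\Big(1-c(K-1)\max\big\{N^{-2/3},\ \min\{MN^{-2},N^{-1/2}\}\big\}\Big)_+.
\end{equation}
If $F$ is also an ETF with coherence $\mu$, then $\rho_K(F)\le1-K(\mu-1/N)$.
\end{thm}

\begin{proof}
At most $N+1$ vectors in $\mathbb R^N$ can have pairwise negative inner products, so $b:=b(F)\ge0$.
If $\pi$ is a probability vector and $\alpha\in\mathcal A_K$ is the empirical distribution of $K$ independent draws from $\pi$, then
\begin{equation}\label{eq:sample}
\mathbb E\|F\alpha\|^2=\tfrac1K+\big(1-\tfrac1K\big)\|F\pi\|^2.
\end{equation}
An ETF has $b=\mu$ and $\|F\|^2=M/N$, so the uniform $\pi$ has $\|F\pi\|^2\le1/N$. This proves the last claim.

For~\eqref{eq:converse}, we may assume $b<1$, since otherwise $\rho_K(F)\le0$. Put
\[
B:=\frac{F^{\mathsf T}F-bJ}{1-b},\qquad\beta:=-\min_\pi\pi^{\mathsf T}B\pi,
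\]
where $\pi$ ranges over probability vectors.
Then~\eqref{eq:sample} gives $\rho_K(F)\le(1-b)(1-(K-1)\beta)$, and it remains to bound $\beta$ from below.

The matrix $B$ has at most $N$ positive eigenvalues and at most one negative eigenvalue.
List its eigenvalues as $\lambda_1,\dots,\lambda_N\ge0$, then $M-N-1$ zeros, then $-\kappa\le0$.
The matrix $I-B$ has nonnegative entries.
Its Perron vector, scaled to be a probability vector, shows that $\beta\ge\kappa/M$.
Also $\operatorname{tr}\big((I-B)^3\big)\ge0$, that is,
\[
(1+\kappa)^3+M-N-1\ge\sum_{i=1}^N(\lambda_i-1)^3.
\]
Since $\operatorname{tr}B=M$, the numbers $\lambda_i-1\ge-1$ have mean $t_0\ge M/N-1\ge2$.
For $t\ge-1$ we have $t^3-t_0^3-3t_0^2(t-t_0)=(t-t_0)^2(t+2t_0)\ge0$, so the sum is at least $Nt_0^3$. Hence
\[
(1+\kappa)^3\ge\frac{M(M-N)(M-2N)}{N^2}\ge\frac{2M^3}{9N^2},\qquad
\beta\ge\frac{0.6}{N^{2/3}}-\frac1{3N}\ge\frac1{4N^{2/3}}.
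\]

For the other bound, let $y$ be the point of least norm in the convex hull of the fingerprints.
Then $\|y\|^2=b-(1-b)\beta$ and $t_i:=\ip{f_i}y-\|y\|^2\ge0$. The vectors
\[
h_i:=(1-\|y\|^2)^{-1/2}\big(f_i-y,\ \sqrt{2t_i}\big)\in\mathbb R^n,\qquad n:=N+1,
\]
have unit norm, and for $i\ne j$,
\[
\ip{h_i}{h_j}\le\frac{b-\|y\|^2-(\sqrt{t_i}-\sqrt{t_j})^2}{1-\|y\|^2}\le\frac\beta{1+\beta}\le\beta.
\]
If $n\beta^2>1/2$, we are done. Otherwise put $a=1/(n\beta)\ge2\beta$, and sum
\[
(t-\beta)(t+a)^2=t^3+(2a-\beta)t^2+a(a-2\beta)t-\beta a^2
\]
over all $M^2$ values $t=\ip{h_i}{h_j}$.
The left side totals at most $M(1+a)^2$.
On the right, the sums of $t$ and $t^3$ are squared norms, and the sum of $t^2$ is at least $M^2/n$.
The right side therefore totals at least $M^2(a-\beta)/n\ge M^2a/(2n)$. It follows that
\[
M\le2n^2\beta+4n+2/\beta\le2n^2\beta+12n.
\]
If $M\ge24n$, then $\beta\ge M/(4n^2)$. If $M<24n$, then $M/N^2\le48N^{-2/3}$ and the first bound suffices.
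\end{proof}

\subsection{Construction of two-block fingerprints}

To go past $N^{2/3}$ colluders, the detector must cancel the interference between fingerprints.
We spend a small fraction $\varepsilon\in(0,1/2)$ of the energy on a second block, used only to estimate this interference:
\begin{equation}\label{eq:twoblock}
F=\begin{bmatrix}\sqrt{1-\varepsilon}\,\Phi\\\sqrt\varepsilon\,\Psi\end{bmatrix}.
\end{equation}
Here $\Phi$ has unit columns $\varphi_m$ with $|\ip{\varphi_i}{\varphi_j}|\le\mu$ for $i\ne j$.
The matrix $\sqrt t\,\Psi$ is the adjacency matrix of an \emph{expander}: a bipartite graph with $M$ left vertices of degree $t$, in which every set $S$ of at most $2K$ left vertices has at least $\frac{23}{24}t|S|$ neighbors.
Neither block is required to satisfy RIP.
The next lemma adapts the collision count of Berinde et al.~\cite{BGIKS}; see de Castro~\cite{deCastro} for its use in regression.

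\begin{lem}\label{lem:expander}
If $\alpha\in\mathcal A_K$, $\hat\alpha$ is any probability vector and $v=\hat\alpha-\alpha$, then $\|v\|_1\le4\sqrt K\,\|\Psi v\|$.
\end{lem}

\begin{proof}
Relabel so that $|v_1|\ge|v_2|\ge\cdots$. Let $S=\{1,\dots,K\}$, with neighborhood $\Gamma$.
The negative entries of $v$ lie in $\supp\alpha$ and carry half of $\|v\|_1$, so $\|v_S\|_1\ge\|v\|_1/2$.

Call an edge from $i$ into $\Gamma$ \emph{late} if its right endpoint is also adjacent to an index smaller than $i$.
Let $c_i$ count the late edges at $i$.
Expansion gives $\sum_{i\le r}c_i\le rt/24$ for $r\le K$.
Expansion of $S\cup T$ gives $\sum_{i\in T}c_i\le Kt/12$ for every set $T$ of at most $K$ indices outside $S$.
Hence $\sum_{i\le r}c_i\le rt/8$ for all $r$, and summation by parts gives $\sum_ic_i|v_i|\le t\|v\|_1/8$.

Each vertex of $\Gamma$ has exactly one edge that is not late, and this edge comes from $S$. Therefore
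\[
\sqrt t\,\|(\Psi v)_\Gamma\|_1\ge t\|v_S\|_1-2\sum_ic_i|v_i|\ge\tfrac t4\|v\|_1.
\]
Since $|\Gamma|\le Kt$, the left side is at most $t\sqrt K\|\Psi v\|$.
\end{proof}

\section{Error Analysis}\label{sec:error}

\subsection{Analysis of type I and type II errors}

For the correlation detector, both worst-case errors can be computed exactly.

\begin{thm}\label{thm:exact}
Let $F$ be any design and put $\theta=\min_{\alpha\in\mathcal A_K}\|F\alpha\|^2$. The correlation detector has
\[
\PI=Q\Big(\frac{\tau-b(F)}\eta\Big),\qquad\PII=Q\Big(\frac{\theta-\tau}\eta\Big),\qquad\Pmm(F)=Q\Big(\rho_K(F)\frac d2\Big).
\]
\end{thm}

\begin{proof}
The statistic $\ip z{f_m}$ is Gaussian with mean $\ip{F\alpha}{f_m}$ and variance $\eta^2$.
For innocent $m$ the mean is at most $b(F)$, and a single colluder can attain this value.

The $\alpha$-weighted average of the colluders' means is $\|F\alpha\|^2$, so some colluder has mean at least $\theta$.
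If $\alpha$ attains $\theta$, then moving weight within $\supp\alpha$ cannot decrease $\|F\alpha\|^2$.
All the colluders then have the same mean, which must be $\theta$.
This proves the first two formulas, and the best threshold is $\tau=(\theta+b(F))/2$.
\end{proof}

For the design~\eqref{eq:twoblock}, split $z=(z_1,z_2)$ and $\xi=(\xi_1,\xi_2)$ according to the blocks.
The \emph{two-stage detector} first finds a probability vector $\hat\alpha$ minimizing $\|z_2-\sqrt\varepsilon\,\Psi\hat\alpha\|$, which is a convex quadratic program.
It then accuses $m$ if
\[
T_m:=\hat\alpha_m+\Big\langle\varphi_m,\ \frac{z_1}{\sqrt{1-\varepsilon}}-\Phi\hat\alpha\Big\rangle\ge\frac1{2K}.
\]
The first stage lets nonnegativity replace a sparsity penalty, as in~\cite{SH}.
The second is the debiasing step of~\cite{ZZ,JM}, whose hypotheses are usually verified for random matrices.
Assigning the two stages to separate blocks is what allows an explicit design.

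\begin{thm}\label{thm:twostage}
If $16\mu^2K\le\varepsilon^2$, then the two-stage detector satisfies
\[
\Pe\le Q\bigg((1-\varepsilon)\frac d2-16\mu K\sqrt{\frac{2\ln2M}\varepsilon}-1\bigg)
\]
whenever the argument of $Q$ is positive.
\end{thm}

\begin{proof}
Fix $\alpha\in\mathcal A_K$, and put $v=\hat\alpha-\alpha$ and $R=\sqrt\varepsilon\,\|\Psi v\|/\eta$.
The point $\sqrt\varepsilon\,\Psi\hat\alpha$ is the projection of $z_2$ onto a convex set containing $\sqrt\varepsilon\,\Psi\alpha$.
Thus $R$ is a $1$-Lipschitz function of $\xi_2$, and by Lemma~\ref{lem:expander},
\[
R^2\le\frac{\sqrt\varepsilon}\eta\ip{\xi_2}{\Psi v}\le\frac{\sqrt\varepsilon}\eta\|\Psi^{\mathsf T}\xi_2\|_\infty\|v\|_1\le4\sqrt K\,\|\Psi^{\mathsf T}\xi_2\|_\infty R.
\]
The columns of $\Psi$ are unit vectors, so $\mathbb ER\le4\sqrt{2K\ln2M}$. Next,
\[
T_m-\alpha_m=\frac{\eta\ip{\varphi_m}{\xi_1}}{\sqrt{1-\varepsilon}}-\sum_{j\ne m}\ip{\varphi_m}{\varphi_j}v_j.
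\]
Applying Lemma~\ref{lem:expander} again gives
\[
\pm\frac{T_m-\alpha_m}\eta\le Z_\pm:=\pm\frac{\ip{\varphi_m}{\xi_1}}{\sqrt{1-\varepsilon}}+4\mu\sqrt{K/\varepsilon}\,R.
\]
The two summands depend on disjoint sets of coordinates of $\xi$.
The squared Lipschitz constant of $Z_\pm$ is therefore at most $(1-\varepsilon)^{-1}+\varepsilon\le(1-\varepsilon)^{-2}$.

A $1$-Lipschitz function of a standard Gaussian vector has variance at most $1$, so its median is at most its mean plus $1$.
By Gaussian isoperimetry, it exceeds its median by at least $r>0$ with probability at most $Q(r)$; see~\cite{Ledoux}.
Applied to $(1-\varepsilon)Z_\pm$, these facts bound $\mathrm{Prob}[Z_\pm\ge d/2]$ by the stated quantity.
Finally, accusing an innocent user requires $Z_+\ge d/2$.
The colluder of largest weight has $\alpha_m\ge1/K$, so missing that user requires $Z_-\ge d/2$.
\end{proof}

\subsection{Minimax error analysis}

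We need a benchmark that applies to every detector.
The following bound is asymptotic, as $K\to\infty$, to the sphere packing bound quoted in~\cite{MQKF}, in the sense that the arguments of $Q$ have ratio tending to $1$.
We prove it directly because $\PII$ concerns only the most exposed colluder.

\begin{lem}\label{lem:lower}
If $2\le K\le M$, then every design and every focused detector satisfy $\Pe\ge Q\big((\frac K{K-1})^2\frac d2\big)$.
\end{lem}

\begin{proof}
Fix $\zeta>0$, and let $y$ minimize $\sum_{j\le K}r_j$, where $r_j=(\|f_j-y\|^2+\zeta^2)^{1/2}$.
Comparison with $y=0$ gives $\sum_jr_j\le K\sqrt{1+\zeta^2}$.
The gradient vanishes at $y$, so $y=F\alpha$ for the probability vector $\alpha$ proportional to $1/r_j$ on $\{1,\dots,K\}$.

Under this attack, some $m\le K$ is missed with probability at most $\Pe$.
Obtain $\alpha'$ by deleting the weight of $m$ and renormalizing. Under $\alpha'$, user $m$ is accused with probability at most $\Pe$.
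By the inequality of harmonic and arithmetic means,
\[
\|F\alpha-F\alpha'\|=\frac{\alpha_m\|f_m-y\|}{1-\alpha_m}\le\Big(\sum_{j\ne m}\frac1{r_j}\Big)^{-1}\le\frac{K\sqrt{1+\zeta^2}}{(K-1)^2}.
\]
By the Neyman--Pearson lemma, one of the two error probabilities is at least $Q(\|F\alpha-F\alpha'\|/(2\eta))$. Let $\zeta\to0$.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $N$ be sufficiently large and $N<M\le N^{4/3}/18$.
There is an explicit $N\times M$ design $F$ such that, for all $2\le K\le N^{2/3}/100$ and every WNR,
\[
Q\bigg(\frac d2\Big(\frac K{K-1}\Big)^2\bigg)\le\Pmm(F)\le Q\bigg(\frac d2\Big(1-\frac{C\sqrt K}{N^{1/3}}-\frac{CM}{N^{4/3}}\Big)\bigg),\qquad d=\frac{\sqrt{ND_f}}{\sigma K}.
\]
The lower bound holds for every design and every focused detector.
Conversely, for arbitrary $N$, $K$ and $M\ge3N$, a design can have $\Pmm<1/2$ only if
\[
K\le C\min\big\{N^{2/3},\ \max\{N^2/M,\sqrt N\}\big\}.
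\]
\end{thm}

\begin{proof}
The lower bound is Lemma~\ref{lem:lower}, and the upper bound follows from Theorems~\ref{thm:rip} and~\ref{thm:exact}.
By Theorem~\ref{thm:exact}, $\Pmm<1/2$ is equivalent to $\rho_K>0$. The converse thus follows from Theorem~\ref{thm:converse}.
\end{proof}

For $3N\le M\le cN^{4/3}$, the largest collusion that the correlation detector can withstand is therefore $\Theta(N^{2/3})$.
Withstanding a collusion of that order in turn forces $M=O(N^{4/3})$.

\begin{cor}\label{cor:asymptotic}
Suppose that $K\to\infty$, $K=o(N^{2/3})$ and $N<M=o(N^{4/3})$.
Let $F$ be the design of Theorem~\ref{thm:main}, and let $\mathrm P^*$ be the infimum of $\Pe$ over all designs and all focused detectors.
If $d$ is bounded, then $\Pmm(F)\sim\mathrm P^*\sim Q(d/2)$.
If $d\to\infty$, then $\ln\Pmm(F)\sim\ln\mathrm P^*\sim-d^2/8$.
\end{cor}

\begin{proof}
Both bounds in Theorem~\ref{thm:main} have the form $Q((1+o(1))d/2)$.
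Use continuity of $Q$ in the first case, and $\ln Q(t)\sim-t^2/2$ in the second.
\end{proof}

The two-stage detector is not subject to the converse in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:large}
Let $0<\varepsilon<1/2$, $M\ge16$ and $M>N\ge\varepsilon^{-2}K\exp(C(\ln\ln M)^3)$.
There is an explicit $N\times M$ design whose two-stage detector satisfies
\[
\Pe\le Q\Big((1-2\varepsilon)\frac d2\Big)\qquad\text{whenever}\qquad d\ge\frac C{\varepsilon^{3/2}}\Big(1+\frac{K(\ln M)^{3/2}}{\sqrt N}\Big).
\]
\end{thm}

\begin{proof}
Capalbo et al.~\cite[Thm.~7.3]{CRVW} construct explicit expanders of the required kind with $K\exp(O((\ln\ln M)^3))$ right vertices; see~\cite[Sec.~2.1]{BGIKS} for this formulation.
For $C$ large, $\Psi$ thus has at most $N/2$ rows.

For a prime $p$ and $0<r<p$, DeVore~\cite{DeVore} gives $p^{r+1}$ explicit unit vectors in $\mathbb R^{p^2}$ with coherence at most $r/p$.
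Take $\sqrt{N/8}\le p\le\sqrt{N/2}$ and $r=\lceil\log_2M\rceil$, and let $\Phi$ consist of $M$ of these vectors.
Then $\mu=O(\ln M/\sqrt N)$. For $C$ large, the hypothesis on $N$ ensures that $r<p$ and $16\mu^2K\le\varepsilon^2$.
Pad~\eqref{eq:twoblock} with zero rows.
The hypothesis on $d$ makes the two subtracted terms in Theorem~\ref{thm:twostage} total at most $\varepsilon d/2$.
\end{proof}

For $M$ equal to any fixed power of $N$, Theorem~\ref{thm:large} allows $K=N^{1-o(1)}$.
By Lemma~\ref{lem:lower}, its error exponent is optimal up to a factor $1-O(\varepsilon+1/K)$.
The power of $N$ is also optimal.
Indeed, if $M\ge N+2$ and $K\ge N+1$, then Radon's theorem gives two disjoint collusions with the same noiseless forgery, so $\Pe\ge1/2$.

\section{Comparison}\label{sec:compare}

The table lists ranges in which each result guarantees an error of at most $Q((1-o(1))d/2)$, for $3N\le M\le N^{O(1)}$.
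The second row is what the estimate~\eqref{eq:KM} yields when inserted into~\eqref{eq:ripmargin} and Theorem~\ref{thm:exact}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Result&Detector&Range&WNR\\
\hline
ETF bound~\eqref{eq:old}&correlation&$K=o(\sqrt N)$, where an ETF exists&any\\
Estimate~\eqref{eq:KM}&correlation&$M\sqrt K\log2K=o(N^{4/3})$&any\\
Theorem~\ref{thm:main}&correlation&$K=o(N^{2/3})$ and $M=o(N^{4/3})$&any\\
Theorem~\ref{thm:large}&two-stage&$K\le N\exp(-C(\ln\ln M)^3)$&as in Theorem~\ref{thm:large}\\
\hline
\end{tabular}
\end{center}

Detecting collusions much larger than $\sqrt N$ requires a growing WNR, by Lemma~\ref{lem:lower} and in keeping with~\cite{Ergun}.
There is nevertheless a strict gain at fixed WNR.
Take $0$~dB, $K\sim\sqrt N/8$ and $N\ll M\ll N^{4/3}$, so that $d\to8$.
The bound~\eqref{eq:old} tends to $Q(3)\approx1.3\cdot10^{-3}$.
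By Theorems~\ref{thm:converse} and~\ref{thm:exact}, no sequence of ETFs has a limiting $\Pmm$ below $Q(3.5)\approx2.3\cdot10^{-4}$.
The design of Theorem~\ref{thm:main} attains the optimal limit $Q(4)\approx3.2\cdot10^{-5}$.
The estimate~\eqref{eq:KM} would give this limit only for $M=o(N^{13/12}/\log N)$.

These gains are asymptotic, and the constants in our proofs are large.
For small collusions, such as $K=o(N^{1/3})$, the relative loss in~\eqref{eq:old} is smaller than that in~\eqref{eq:new}, although both tend to zero when $M=o(N^{4/3})$.
We have not determined the largest collusion size for the correlation detector when $N^{4/3}\ll M\ll N^{3/2}$, nor whether the condition on $d$ in Theorem~\ref{thm:large} is necessary.

\end{document}
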